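\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Liftable $C^{*}$-Relations are Stably Free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be the free pro-$C^{*}$-algebra on countably many generators. We prove that a separable $C^{*}$-algebra $A$ is projective if and only if $A*\F\cong\F$, and that two separable semiprojective $C^{*}$-algebras are homotopy equivalent if and only if their free products with $\F$ are isomorphic. Semiprojectivity itself is equivalent to $A*\F$ having a presentation by an open relation.

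These theorems also hold for closed $C^{*}$-relations on finitely many generators, with no norm bounds. They are noncommutative versions of Toru\'nczyk's factor theorem and of Henderson's classification and open embedding theorems.
\end{abstract}

\maketitle

\section{Introduction}

A relation is liftable when each of its solutions in a quotient $C^{*}$-algebra $B/J$ comes from a solution in $B$. The relation
\[
x^{n}=0
\]
is liftable by a theorem of Olsen and Pedersen \cite{OP}, and Shulman \cite{Sh} showed that it stays so when $\|x\|\leq1$ is added. By work of Loring and Shulman \cite{LS}, so is
\[
\|x\|\leq1,\qquad\|x^{*}x-xx^{*}\|\leq\delta
\]
for $\delta>0$. Each of these needed its own argument. The empty relation, on the other hand, lifts for no reason at all.

We show that, up to a change of variables, the empty relation is the only example. One must first adjoin a sequence of generators that satisfy no relation. For instance, there are bijections
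\[
\{x\in B\mid x^{n}=0\}\times B^{\N}\longrightarrow B^{\N},
\]
one for each $C^{*}$-algebra $B$, that commute with all $*$-homomorphisms.

The setting for such a statement is Loring's theory of $C^{*}$-relations \cite{Lo}, which builds on that of Phillips \cite{Ph}. Free objects exist there, as pro-$C^{*}$-algebras. Write $\F=\F\langle x_{1},x_{2},\ldots\rangle$. For a separable $C^{*}$-algebra $A$, Theorem~\ref{thm:free} says
\[
A\text{ is projective}\iff A*\F\cong\F.
\]
For separable semiprojective $A$ and $A'$, Theorem~\ref{thm:classify} says
\[
A\text{ is homotopy equivalent to }A'\iff A*\F\cong A'*\F,
\]
and in fact every homotopy equivalence is induced by an isomorphism. Theorem~\ref{thm:open} characterizes semiprojectivity in the same terms. Closed relations on finitely many generators are treated along with the $C^{*}$-algebras.

Earlier structure theorems for these algebras are of two kinds. Some describe the projective or semiprojective algebras within a restricted class, such as the commutative ones \cite{CD,ST} or the subhomogeneous ones \cite{En}. Others relate the lifting properties to each other, as does Thiel's theorem that projective means semiprojective and contractible \cite{Th}. That theorem will be a corollary here. Little has been known about isomorphism. Courtney and Sherman \cite{CS} ask if the universal algebras of one contraction and of two self-adjoint contractions are isomorphic. The nearest results we know are the absorption theorems of Hirshberg and Phillips \cite{HP}, which concern reduced free products and certain limits of one-dimensional noncommutative CW complexes.

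Blackadar \cite{Bl} explained that projective and semiprojective algebras are the analogs of absolute retracts and absolute neighborhood retracts, and our statements have models in topology. Toru\'nczyk \cite{To1,To2} proved that complete absolute retracts are factors of Hilbert space. Henderson \cite{He1,He2} proved that Hilbert manifolds are open subsets of Hilbert space and are classified by homotopy type. We borrow two ideas from that subject. The substitution in Section~\ref{sec:orbits} is modeled on Toru\'nczyk's, and the alternation between two relations in Section~\ref{sec:homotopy} is modeled on Mazur's argument in \cite{Ma}.

Most other topological tools are lost. A change of variables has to respect direct sums and quotients, so it cannot use the norm of an element as a scalar, nor choose a chart, nor be patched from a scalar partition of unity. In their place we use sequences that decay at a rate fitted to the relation, together with two differential equations whose coefficients come from the functional calculus.

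The adjoined generators are unbounded, so our isomorphisms are between pro-$C^{*}$-algebras. We do not decide if bounded generators suffice for projective algebras, which would be the analog of Edwards's theorem on factors of the Hilbert cube (see \cite{Ch}). Nor do we settle Blackadar's question \cite[4.4]{Bl}, whether every separable $C^{*}$-algebra is an inductive limit of semiprojective ones.

\section{Relations and Changes of Variables}

We regard a relation as a functor, which lets us build isomorphisms one $C^{*}$-algebra at a time. Algebras and $*$-homomorphisms need not be unital, and $\widetilde{B}$ is $B$ with a new unit adjoined. Let $\N=\{1,2,\ldots\}$ and let
\[
V(B)=B^{\N}
\]
be the set of all sequences in $B$, bounded or not.

\begin{defn}[{\cite[\S2, \S6]{Lo}}]
A \emph{$C^{*}$-relation} $X$ on $\N$ assigns to every $C^{*}$-algebra $B$ a set $X(B)\subseteq V(B)$ that contains $0$. It is required that membership be preserved by $*$-homomorphisms, reflected by injective $*$-homomorphisms and preserved by finite products. The relation is \emph{closed} if membership is also preserved by products of arbitrary families that are bounded in each coordinate.
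\end{defn}

\begin{defn}
A $C^{*}$-relation $X$ is \emph{locally compact} if it is closed and there is an $m$ so that $\|x_{i}\|\leq1$ for all $i>m$, all $B$ and all $x$ in $X(B)$.
\end{defn}

\begin{example}
A closed relation on $x_{1},\ldots,x_{m}$ is locally compact, once we set $x_{i}=0$ for $i>m$.
\end{example}

\begin{example}
If $A$ is generated by a sequence of contractions $a_{i}$, then
\[
X(B)=\{(\varphi(a_{i}))_{i}\mid\varphi\in\hom(A,B)\}
\]
is a locally compact relation. Every separable $C^{*}$-algebra arises in this way.
\end{example}

By \cite[\S3, \S6]{Lo}, each $C^{*}$-relation $X$ has a universal pro-$C^{*}$-algebra $U_{X}$. Its continuous $*$-homomorphisms to a $C^{*}$-algebra $B$ correspond to the points of $X(B)$. In the last example $U_{X}=A$. Also $U_{V}=\F$, and $X\times V$ is represented by the free product $U_{X}*\F$, meaning the coproduct of pro-$C^{*}$-algebras \cite[\S4]{Lo}.

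A \emph{natural map} between two functors from $C^{*}$-algebras to sets is a natural transformation. We write $X\cong Y$ if there is a natural bijection. The inverse is then natural as well. We often drop $B$ from the notation.

\begin{lem}\label{lem:yoneda}
Let $U$ and $U'$ be pro-$C^{*}$-algebras. Each natural map
\[
\hom(U,B)\rightarrow\hom(U',B),
\]
where $B$ ranges over $C^{*}$-algebras, is induced by a unique continuous $*$-homomorphism $U'\rightarrow U$. Natural bijections correspond to isomorphisms.
\end{lem}

\begin{proof}
A pro-$C^{*}$-algebra $D$ is the inverse limit of its $C^{*}$-quotients $D_{p}$, and every morphism from $D$ to a $C^{*}$-algebra factors through some $D_{p}$. So the natural map extends uniquely to all pro-$C^{*}$-algebras, where Yoneda's lemma applies.
\end{proof}

Thus we will never need to check that a natural bijection is continuous.

\begin{defn}
Let $X$ be a functor. It is \emph{liftable} if $X(B)\rightarrow X(B/J)$ is always onto. It is \emph{semiprojective} if, given ideals $J_{1}\subseteq J_{2}\subseteq\cdots$ of $B$ with $J=\overline{\bigcup J_{k}}$, each point of $X(B/J)$ lifts to some $X(B/J_{k})$.

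A subfunctor $O$ of $X$ is \emph{open} if, for such ideals, each point of $X(B)$ whose image lies in $O(B/J)$ has its image in $O(B/J_{k})$ for some $k$. An \emph{open relation} is a $C^{*}$-relation that is open in $V$.
\end{defn}

\begin{defn}
A \emph{homotopy} from $X$ to $Y$ is a natural map
\[
k:X(B)\rightarrow Y(C([0,1],B)).
\]
Evaluation at $s$ gives natural maps $k_{s}:X\rightarrow Y$, and $k_{0}$ and $k_{1}$ are called homotopic. Homotopy equivalence is defined accordingly.
\end{defn}

For functors represented by separable $C^{*}$-algebras, these are the usual notions of projectivity, semiprojectivity and homotopy.

\begin{notation}
For $y$ in $V(B)$ let
\[
|y|=\sup_{i}\min\left(2^{-i},\|y_{i}\|\right).
\]
This is subadditive, and it is not increased by $*$-homomorphisms or by scalars in $[0,1]$. The metric $|y-y'|$ is complete and gives the product topology.

For $R\geq1$ let $V^{R}$ be the relation $\sup_{i}\|y_{i}\|\leq R$, with universal $C^{*}$-algebra $F_{R}$. For $g$ in $F_{R}$ and $y$ in $V^{R}(B)$, let $g(y)$ be the image of $g$ under the corresponding $*$-homomorphism. If $X$ is locally compact, then $X$ is the union of the relations $X^{R}=X\cap V^{R}$. By \cite[\S2]{Lo}, each $X^{R}$ has a universal $C^{*}$-algebra $A_{R}$, a quotient of $F_{R}$.
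\end{notation}

\begin{lem}\label{lem:closed}
If $X$ is a closed relation, then $X(B)$ is a closed subset of $V(B)$.
\end{lem}

\begin{proof}
A sequence in $X(B)$ that converges in $V(B)$ is bounded in each coordinate. It therefore gives a point of $X$ over $\ell^{\infty}(B)$, and so over the subalgebra of convergent sequences. Now apply the $*$-homomorphism that takes the limit.
\end{proof}

\section{Neighborhoods of a Relation}

Here we turn semiprojectivity into a retraction from a neighborhood cut out by finitely many polynomial inequalities.

\begin{defn}
The \emph{modulus} of a natural map $f:V\rightarrow V$ is
\[
\omega(\delta)=\sup\left\{|f(y)-f(y')|\,:\,|y-y'|\leq\delta\right\},
\]
where the supremum runs over all $C^{*}$-algebras. The map is \emph{uniform} if $\omega(\delta)\rightarrow0$ as $\delta\rightarrow0$. A family $(f_{s})_{s\in[0,1]}$ of natural maps is \emph{uniform} if $(s,y)\mapsto f_{s}(y)$ is uniformly continuous, again uniformly over all $C^{*}$-algebras.
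\end{defn}

Fix $R\geq1$ and a continuous, compactly supported $\chi:[0,\infty)\rightarrow[0,1]$ with $\chi=1$ on $[0,R^{2}]$ and $t^{1/2}\chi(t)\leq R$. Define
\[
\kappa:V\rightarrow V^{R},\qquad\kappa(y)_{i}=y_{i}\,\chi(y_{i}^{*}y_{i}).
\]
This fixes the points of $V^{R}$.

\begin{lem}\label{lem:uniform}
If $\rho_{1},\rho_{2},\ldots$ are in $C([0,1],F_{R})$, then
\[
f_{s}(y)=\big(\rho_{i}(s)(\kappa(y))\big)_{i}
\]
defines a uniform family.
\end{lem}

\begin{proof}
For $\psi$ in $C_{0}(\mathbb{R})$, the map $a\mapsto\psi(a)$ on self-adjoint elements is uniformly continuous, uniformly over all $C^{*}$-algebras. Indeed this holds for the resolvents $(t\pm\sqrt{-1})^{-1}$, and these generate $C_{0}(\mathbb{R})$. Taking $\psi(t)=t\chi(t^{2})$ and
\[
a=\left[\begin{array}{cc}0&b\\ b^{*}&0\end{array}\right]
\]
shows that $\kappa$ is uniform. Each $\rho_{i}$ is a norm limit of $*$-polynomials with coefficients in $C[0,1]$, so each coordinate of $f_{s}(y)$ is uniformly continuous in $(s,y)$. That is all the metric requires.
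\end{proof}

\begin{lem}\label{lem:extend}
Suppose $X$ and $Y$ are locally compact, $R\geq1$, and $k$ is a homotopy from $X$ to $Y$. There are $R'$ and a uniform family $\bar{k}_{s}:V\rightarrow V^{R'}$ that agrees with $k_{s}$ on $X^{R}$. Likewise a natural map $\alpha:X\rightarrow Y$ agrees on $X^{R}$ with a uniform map $\bar{\alpha}:V\rightarrow V^{R'}$, for some $R'$.
\end{lem}

\begin{proof}
Apply $k$ to the universal point of $X(A_{R})$. The result is a sequence in $C([0,1],A_{R})$, bounded by some $R'$ because $Y$ is locally compact. Lift it to $C([0,1],F_{R})$ with the same bound and use Lemma~\ref{lem:uniform}. For $\alpha$, use constant functions of $s$.
\end{proof}

\begin{defn}
A \emph{gauge} is a function
\[
\nu(y)=\max_{p\in\mathcal{P}}\|p(y)\|,
\]
where $\mathcal{P}$ is a finite set of $*$-polynomials in $y_{1},\ldots,y_{d}$, without constant terms, that includes a positive multiple of each of $y_{1},\ldots,y_{d}$. A \emph{margin} for $\nu$ is an $\eta>0$ such that, in every $C^{*}$-algebra,
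\[
\nu(x)\leq1\text{ and }|y-x|\leq\eta\implies\nu(y)\leq2.
\]
\end{defn}

Margins exist, since a bound on $\nu$ bounds all the variables that occur in $\mathcal{P}$.

\begin{lem}\label{lem:nbhd}
Suppose $X$ is locally compact and semiprojective, and $R\geq1$. There are a gauge $\nu$, a number $T\geq R$ and a uniform map $r:V\rightarrow V^{T}$ such that:
\begin{enumerate}
\item if $x\in X^{R}$, then $\nu(x)\leq1$ and $r(x)=x$;
\item if $\nu(y)\leq3$, then $r(y)\in X$.
\end{enumerate}
If $X$ is liftable, we can have $r(y)\in X$ for all $y$.
\end{lem}

\begin{proof}
Let $g$ be a strictly positive element of the kernel of $F_{R}\rightarrow A_{R}$, and let $J_{\delta}$ be the ideal generated by $(g-\delta)_{+}$. For some $\delta>0$ the universal point of $X(A_{R})$ lifts to $X(F_{R}/J_{\delta})$. The lift is bounded by some $T\geq R$. Lift its coordinates to elements $\rho_{i}$ of $F_{R}$ of norm at most $T$, and let
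\[
r(y)=\big(\rho_{i}(\kappa(y))\big)_{i}.
\]
Then $r$ is uniform and fixes the points of $X^{R}$. If $\|g(\kappa(y))\|\leq\delta$, then evaluation at $\kappa(y)$ vanishes on $J_{\delta}$, so $r(y)\in X$. When $X$ is liftable we take $(\rho_{i})$ in $X(F_{R})$.

Choose a $*$-polynomial within $\delta/8$ of $g$ in $F_{R}$, say in the first $d$ generators. Substitute $\kappa(y)$ into it and approximate $\chi$ by a polynomial on $[0,9R^{2}]$. This gives a $*$-polynomial $p$ in $y_{1},\ldots,y_{d}$ with
\[
\|p(y)-g(\kappa(y))\|\leq\delta/4\quad\text{whenever }\|y_{1}\|,\ldots,\|y_{d}\|\leq3R.
\]
Take $\mathcal{P}=\{y_{1}/R,\ldots,y_{d}/R,\,4p/\delta\}$. Since $g$ vanishes on $X^{R}$, we have $\nu\leq1$ there. If $\nu(y)\leq3$, then $\|g(\kappa(y))\|\leq3\delta/4+\delta/4$.
\end{proof}

\begin{defn}
A \emph{system} for $X$ consists of numbers $1\leq R_{1}<R_{2}<\cdots$ tending to infinity, gauges $\nu_{n}$ with margins $\eta_{n}$, and uniform maps $r_{n}:V\rightarrow V^{R_{n+1}}$, such that $(R_{n},\nu_{n},r_{n})$ satisfies (1) and (2) of Lemma~\ref{lem:nbhd}.
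\end{defn}

By repeated use of the lemma, every locally compact semiprojective relation has a system.

\section{Rapidly Decreasing Sequences}

The variables that we adjoin at first will not be free, as they will have to decrease rapidly. This section shows that free variables absorb them. In topology that would follow from the Anderson--Kadec theorem (see \cite{BP}), but we need a natural bijection. As in the classical treatment of convex sets \cite{BP}, we choose one coordinate at a time.

In a unital $C^{*}$-algebra, $a>b$ means that $a-b$ is positive and invertible. Let $B_{++}=\{a\in B\mid a>0\}$. We use the fact that the functional calculus of a smooth function is locally Lipschitz. This follows from Fourier inversion and the estimate $\|e^{ia}-e^{ib}\|\leq\|a-b\|$ for self-adjoint $a$ and $b$.

\begin{lem}\label{lem:polytope}
For self-adjoint $b_{0},\ldots,b_{k}$ in a unital $C^{*}$-algebra $B$ there is a bijection
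\[
\theta_{b}:\{u\mid u>b_{j}\text{ for all }j\}\rightarrow B_{\mathrm{sa}}.
\]
These can be chosen so that $\varphi\circ\theta_{b}=\theta_{\varphi(b)}\circ\varphi$ for all unital $*$-homomorphisms $\varphi$.
\end{lem}

\begin{proof}
Fix a smooth $f:(0,\infty)\rightarrow(0,1]$ with $f=1$ on $(0,1/2]$ and $f(s)\leq1/s$. On the given open subset of $B_{\mathrm{sa}}$ consider the equation
\[
\dot{u}=f(M(u)),\qquad M(u)=\sum_{j}(u-b_{j})^{-1}.
\]
The right side is locally Lipschitz, has norm at most one, and satisfies
\[
0\leq f(M(u))\leq M(u)^{-1}\leq u-b_{j}.
\]
Along a solution, then, $u-b_{j}$ increases and $e^{-t}(u-b_{j})$ decreases. Hence
\[
u(t)-b_{j}\geq\min(1,e^{t})\,(u(0)-b_{j}),
\]
and solutions exist for all real $t$.

For $t\geq0$ we have $M(u(t))\leq M(u(0))$, so $\dot{u}$ is bounded below by a positive scalar. Eventually $M(u(t))\leq1/2$, and from then on $u(t)=x+t$ for a fixed $x$ in $B_{\mathrm{sa}}$. Conversely, for any self-adjoint $x$, the curve $x+t$ solves the equation for large $t$ and so extends to exactly one solution on $\mathbb{R}$. Define $\theta_{b}(u(0))=x$. Unital $*$-homomorphisms carry solutions to solutions.
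\end{proof}

\begin{thm}\label{thm:kothe}
Let $I$ be a countably infinite set. Suppose $w_{1},w_{2},\ldots:I\rightarrow[0,\infty)$ have infinite supports and that $w_{j}=\lambda_{j}w_{j+1}$ for summable functions $\lambda_{j}\geq0$ on $I$. Let
\[
K(B)=\Big\{t\in B^{I}\Bigm|\sup_{n\in I}w_{j}(n)\|t_{n}\|<\infty\text{ for all }j\Big\}.
\]
Then $K\times V\cong V$.
\end{thm}

\begin{proof}
We may take $I=\N$. Until the last paragraph we work with unital algebras and unital $*$-homomorphisms. Real and imaginary parts and the logarithm give
\[
V\times V\cong V\cong B_{\mathrm{sa}}^{\N}\cong B_{++}^{\N}.
\]
Put $v_{j}=w_{j}^{2}$ and
\[
G(B)=\Big\{s\in B_{++}^{\N}\Bigm|\sup_{n}v_{j}(n)\|s_{n}\|<\infty\text{ for all }j\Big\}.
\]
For $s$ in $G(B)$ the series $\sum_{n}v_{j}(n)s_{n}$ converges in norm, since $v_{j}=\lambda_{j}^{2}v_{j+1}$.

We first claim
\begin{equation}\label{eq:budget}
G\times B_{+}^{\N}\cong V.
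\end{equation}
Send $(s,c)$ to $(s,\rho)$, where $\rho_{j}=c_{j}+\sum_{n\geq j}v_{j}(n)s_{n}$. Each $s_{n}$ is invertible and $v_{j}$ has infinite support, so $\rho_{j}>0$ and
\begin{equation}\label{eq:strict}
\sum_{n=j}^{m}v_{j}(n)s_{n}<\rho_{j}\qquad(j\leq m).
\end{equation}
Conversely, suppose $s$ and $\rho$ are any sequences in $B_{++}$ that satisfy \eqref{eq:strict}. Then $v_{j}(n)\|s_{n}\|\leq\|\rho_{j}\|$ for $n\geq j$, so $s\in G(B)$, and $\rho_{j}-\sum_{n\geq j}v_{j}(n)s_{n}$ is positive. So the left side of \eqref{eq:budget} is identified with the set of such pairs $(s,\rho)$.

To build such a pair, choose $\rho$ freely and then choose $s_{1},s_{2},\ldots$ in turn. The conditions on $u=s_{m}^{-1}$ are $u>0$ and
\[
u>v_{j}(m)\Big(\rho_{j}-\sum_{n=j}^{m-1}v_{j}(n)s_{n}\Big)^{-1}\qquad(j\leq m).
\]
Lemma~\ref{lem:polytope} parametrizes the choices by $B_{\mathrm{sa}}$, naturally in $\rho$ and $s_{1},\ldots,s_{m-1}$. This identifies the pairs with $B_{++}^{\N}\times B_{\mathrm{sa}}^{\N}$ and proves \eqref{eq:budget}.

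Next we claim
\begin{equation}\label{eq:polar}
K\times G\cong V\times G.
\end{equation}
For $t$ in $B$ and $s$ in $B_{++}$ let $a=t^{*}t+s$ and $b=ta^{-1/2}$. Then $1-b^{*}b=a^{-1/2}sa^{-1/2}>0$. The map $(t,s)\mapsto(b,a)$ is a bijection onto $\{\|b\|<1\}\times B_{++}$, with inverse
\[
t=ba^{1/2},\qquad s=a^{1/2}(1-b^{*}b)a^{1/2}.
\]
The open unit ball is identified with $B$ by $b\mapsto b(1-b^{*}b)^{-1/2}$. Since
\[
\max(\|t\|^{2},\|s\|)\leq\|a\|\leq\|t\|^{2}+\|s\|,
\]
doing this in every coordinate gives \eqref{eq:polar}. Therefore
\[
K\times V\cong K\times G\times B_{+}^{\N}\cong V\times G\times B_{+}^{\N}\cong V\times V\cong V.
\]

Call this bijection $\Psi$, and let $B$ now be any $C^{*}$-algebra. Under $\widetilde{B}\rightarrow\C$, the set $(K\times V)(B)$ is the fiber of $(K\times V)(\widetilde{B})$ over $0$. By naturality, $\Psi_{\widetilde{B}}$ takes it bijectively onto the fiber of $V(\widetilde{B})$ over $\Psi_{\C}(0)$. Subtracting the scalar sequence $\Psi_{\C}(0)$ identifies that fiber with $V(B)$.
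\end{proof}

\begin{defn}
A \emph{scale} is a sequence of positive numbers with $\epsilon_{1}\leq1/4$ and $\epsilon_{n+1}\leq\epsilon_{n}^{3}$. Given a scale, a sequence of numbers $\delta_{n}\geq0$ is \emph{rapid} if, for each $k$, we have $\delta_{n}\leq\epsilon_{n+k}$ for all large $n$. Let
\[
S(B)=\left\{(t_{n})\in V(B)^{\N}\,:\,(|t_{n}|)\text{ is rapid}\right\}.
\]
\end{defn}

From here on a subscript $n$ numbers the points in a sequence in $V(B)$, and a subscript $i$ numbers the coordinates of a point.

\begin{lem}\label{lem:rapid}
Rapid sequences are closed under sums, under shifts in either direction, and under passing to the tails $\sum_{l\geq n}\delta_{l}$. Suppose $\omega_{1}\leq\omega_{2}\leq\cdots$ are nondecreasing functions on $[0,\infty)$ with $\omega_{n}(\epsilon_{n+1})\leq\epsilon_{n}$. If $(\delta_{n})$ is rapid then so is $(\omega_{n}(\delta_{n}))$.
\end{lem}

\begin{proof}
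The first statement follows from $\sum_{l>n}\epsilon_{l}\leq2\epsilon_{n+1}\leq\epsilon_{n}$. For the second, $\delta_{n}\leq\epsilon_{n+k+1}$ gives $\omega_{n}(\delta_{n})\leq\omega_{n+k}(\epsilon_{n+k+1})\leq\epsilon_{n+k}$.
\end{proof}

\begin{cor}\label{cor:absorb}
For every scale, $S\times V\cong V$.
\end{cor}

\begin{proof}
Take $I=\N\times\N$. Let $w_{k}(n,i)=1/\epsilon_{n+k}$ if $2^{-i}>\epsilon_{n+k}$, and let $w_{k}(n,i)=0$ otherwise. For fixed $k$ and $n$, the number of $i$ in the support is between $1$ and $1/\epsilon_{n+k}$. On that support $w_{k}/w_{k+1}\leq\epsilon_{n+k}^{2}$. So the hypotheses of Theorem~\ref{thm:kothe} hold.

We have $|t_{n}|\leq\epsilon_{n+k}$ exactly when $w_{k}(n,i)\|t_{n,i}\|\leq1$ for all $i$. So $t\in S$ if and only if, for each $k$, this inequality holds outside a finite subset of $I$. That gives $S\subseteq K$. A bound for the weight $w_{k+1}$ implies this condition for $w_{k}$, as $\lambda_{k}$ is summable. Thus $S=K$.
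\end{proof}

\section{Liftable Relations and Open Relations}\label{sec:orbits}

A sequence that converges rapidly to a solution of $X$ can be described from either end. We can give its limit and its distances from the limit, or we can give its first term and the errors made at each step. Comparing the two descriptions yields the change of variables.

Let $X$ be locally compact and semiprojective, and fix a system for it.

\begin{defn}
A sequence $h=(h_{n})$ of uniform maps $V\rightarrow V$ is \emph{admissible} if
\[
\nu_{n}(y)\leq3\implies h_{n}(y)\in X^{R_{n+1}}.
\]
Given a scale, let $O_{h}(B)$ be the set of sequences $(y_{n})$ in $V(B)$ such that
\begin{description}
\item[O1] $\left(|y_{n+1}-h_{n}(y_{n})|\right)$ is rapid;
\item[O2] $\nu_{n}(y_{n})\leq2$ for all large $n$.
\end{description}
We call these the \emph{pseudo-orbits} of $h$.
\end{defn}

The sequence $r=(r_{n})$ is admissible. The functor $O_{h}$ depends only on the restriction of each $h_{n}$ to $\{\nu_{n}\leq2\}$.

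Suppose we are given finitely many systems and finitely many sequences of uniform maps. Let $\omega_{n}$ be the maximum of the moduli of all these maps with index at most $n$, the retractions of the systems included. A scale is \emph{fine} for these data if $\omega_{n}(\epsilon_{n+1})\leq\epsilon_{n}$, and $\epsilon_{n}\leq\eta_{n}/2$ for the margins of each system. Fine scales can be chosen inductively. We fix one for our system.

\begin{lem}\label{lem:limit}
The map $(x,u)\mapsto(x+u_{n})_{n}$ is a natural bijection $X\times S\rightarrow O_{r}$.
\end{lem}

\begin{proof}
Let $y_{n}=x+u_{n}$. For large $n$ we have $x\in X^{R_{n}}$ and $|u_{n}|\leq\eta_{n}$. Then $\nu_{n}(y_{n})\leq2$ and, as $r_{n}(x)=x$,
\[
|y_{n+1}-r_{n}(y_{n})|\leq|u_{n+1}|+\omega_{n}(|u_{n}|).
\]
So $(y_{n})\in O_{r}$ by Lemma~\ref{lem:rapid}. The map is injective because $x=\lim y_{n}$.

Now suppose $(y_{n})\in O_{r}$. Put $x_{n}=r_{n}(y_{n})$ and $\delta_{n}=|y_{n+1}-x_{n}|$. For large $n$ the point $x_{n}$ is in $X^{R_{n+1}}$ and so is fixed by $r_{n+1}$. Hence
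\[
|x_{n+1}-x_{n}|=|r_{n+1}(y_{n+1})-r_{n+1}(x_{n})|\leq\omega_{n+1}(\delta_{n}).
\]
These bounds are rapid, so $(x_{n})$ converges. Its limit $x$ is in $X$ by Lemma~\ref{lem:closed}. For large $n$,
\[
|y_{n+1}-x|\leq\delta_{n}+\sum_{l\geq n}\omega_{l+1}(\delta_{l}),
\]
and therefore $(y_{n}-x)\in S$.
\end{proof}

The substitution
\begin{equation}\label{eq:subst}
t_{1}=y_{1},\qquad t_{n+1}=y_{n+1}-r_{n}(y_{n})
\end{equation}
is a natural bijection of $V^{\N}$, since it can be solved recursively for the $y_{n}$. It takes $O_{r}$ onto the subfunctor $D$ of $S$ that is defined by \textbf{O2}. With Lemma~\ref{lem:limit} and Corollary~\ref{cor:absorb} we obtain
\begin{equation}\label{eq:chart}
X\times V\cong X\times S\times V\cong D\times V\subseteq S\times V\cong V.
\end{equation}

\begin{thm}\label{thm:free}
For a locally compact relation $X$, the following are equivalent:
\begin{enumerate}
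\item $X$ is liftable;
\item $U_{X}*\F\cong\F$;
\item $U_{X}$ is a free factor of a free pro-$C^{*}$-algebra.
\end{enumerate}
In particular, a separable $C^{*}$-algebra $A$ is projective if and only if $A*\F\cong\F$.
\end{thm}

\begin{proof}
Assume (1). By Lemma~\ref{lem:nbhd} we can choose the system so that each $r_{n}$ maps all of $V$ into $X^{R_{n+1}}$. If \textbf{O1} holds, then $y_{n+1}$ is within $\eta_{n+1}$ of $X^{R_{n+1}}$ for large $n$, so \textbf{O2} holds too. Thus $D=S$, and \eqref{eq:chart} gives $X\times V\cong V$. This is (2), by Lemma~\ref{lem:yoneda}.

Clearly (2) implies (3). If (3) holds, then $X\times\hom(U',-)$ is liftable for some $U'$. Given $x$ in $X(B/J)$, lift $(x,0)$ and keep the first component.
\end{proof}

\begin{thm}\label{thm:open}
A locally compact relation $X$ is semiprojective if and only if $U_{X}*\F\cong U_{O}$ for some open relation $O$.
\end{thm}

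\begin{proof}
An open relation is semiprojective, since $V$ is liftable. If $X\times V$ is semiprojective then so is $X$.

Conversely, let $O$ be the image of $D\times V$ in $V$ under \eqref{eq:chart}. Condition \textbf{O2} holds at $0$, is preserved by $*$-homomorphisms and finite products, and is reflected by injective $*$-homomorphisms. Hence $O$ is a $C^{*}$-relation. It remains to see that $D$ is open in $S$.

Let $t\in S(B)$, define $y_{n}$ by \eqref{eq:subst}, and suppose that the image of $t$ is in $D(B/J)$, where $J=\overline{\bigcup J_{k}}$. Choose $N$ so that $|t_{n}|\leq\eta_{n}$ for all $n\geq N$ and so that $\nu_{N}(y_{N})\leq2$ modulo $J$. A gauge involves only finitely many norms, so $\nu_{N}(y_{N})\leq3$ modulo some $J_{k}$. Now work in $B/J_{k}$. If $n\geq N$ and $\nu_{n}(y_{n})\leq3$, then $y_{n+1}$ is within $\eta_{n+1}$ of the point $r_{n}(y_{n})$ of $X^{R_{n+1}}$, so $\nu_{n+1}(y_{n+1})\leq2$. By induction \textbf{O2} holds in $B/J_{k}$.
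\end{proof}

\section{Homotopy Equivalent Relations}\label{sec:homotopy}

We now show that the pseudo-orbits of $h$ depend only on the homotopy class of $h$. It is easy to match up two sequences by asking that they make the same errors, but that need not respect \textbf{O2}. What we need is a way to translate the points near $X$ that never carries a distant point close to $X$, nor a close point far away.

\begin{lem}\label{lem:cutoff}
Let $\nu$ be a gauge in the first $d$ coordinates and let $L>0$. There are natural, locally Lipschitz maps $c:B^{d}\rightarrow\widetilde{B}$, with $0\leq c\leq1$ and with $c(y)=1$ when $\nu(y)\leq2$, for which the following holds. If $v:[0,1]\rightarrow V(B)$ is piecewise constant and $\|v_{i}(s)\|\leq L$ for all $i$ and $s$, then the equations
\begin{equation}\label{eq:flow}
\dot{y}_{i}=c(y)\,v_{i}\,c(y)\qquad(i\in\N)
\end{equation}
have a unique solution on $[0,1]$ with any given value at any given time. A solution that has $\nu\leq2$ at one time has $\nu\leq3$ at all times.
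\end{lem}

\begin{proof}
Let $P$ range over the polynomials $p^{*}p$ with $p\in\mathcal{P}$. The derivative of $P(y)$ along a curve is a finite sum of terms
\[
a(y)\,\dot{y}_{i}\,b(y)\quad\text{and}\quad a(y)\,\dot{y}_{i}^{*}\,b(y),
\]
where $a$ and $b$ are $*$-polynomials, possibly constant. Fix a smooth $q:\mathbb{R}\rightarrow[0,1]$ that is $0$ on $(-\infty,4]$ and $1$ on $[5,\infty)$. Summing over all $P$ and all their terms, let
\[
M(y)=\sum a(y)^{*}\,q(P(y))^{2}\,a(y),\qquad c(y)=\left(1+\Lambda^{2}M(y)\right)^{-1},
\]
with $\Lambda>0$ to be chosen. If $\nu(y)\leq2$, then $M(y)=0$ and $c(y)=1$. The first $d$ equations in \eqref{eq:flow} have a bounded, locally Lipschitz right side, and the others are then solved by integration. This gives existence and uniqueness.

For each term we have $\|q(P)ac\|^{2}\leq\|cMc\|\leq\Lambda^{-2}$. The $b(y)$ are bounded on $\{\nu\leq3\}$. So we can choose $\Lambda$, depending only on $\nu$ and $L$, such that every solution satisfies
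\[
\|q(P)\dot{P}\|\leq1\quad\text{while }\nu\leq3.
\]

Let $m(s)=\|P(y(s))\|$, a Lipschitz function. Consider an interior time $s$ at which $m$ and $y$ are differentiable, $m(s)\geq5$ and $\nu(y(s))\leq3$. Take a state $\phi$ with $\phi(P(y(s)))=m(s)$. The function $m-\phi(P)$ has a minimum at $s$, so $m'(s)=\phi(\dot{P})$. Also $\phi(q(P))=1$ at $s$, and the Cauchy--Schwarz inequality gives $\phi(\dot{P})=\phi(q(P)\dot{P})$. Thus $|m'(s)|\leq1$.

Suppose $\nu\leq2$ at time $s_{0}$ and $\nu>3$ at some other time. Let $s_{1}$ be a time nearest to $s_{0}$ at which $\nu=3$. For some $P$ we have $m(s_{0})\leq4$ and $m(s_{1})=9$. Between these times $|m'|\leq1$ almost everywhere on $\{m\geq5\}$, which forces $m(s_{1})\leq6$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:homotopy}
Fix a system for $X$ and a fine scale. For each $n$ let $H_{n,s}:V\rightarrow V^{R_{n+1}}$, $s\in[0,1]$, be a uniform family, and suppose each sequence $H_{s}=(H_{n,s})_{n}$ is admissible. Then
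\[
O_{H_{0}}\cong O_{H_{1}}.
\]
If $\nu_{1}(y_{1})\leq2$, the bijection takes the exact orbit of $H_{0}$ that starts at $y_{1}$ to the exact orbit of $H_{1}$ that starts at $y_{1}$.
\end{prop}

\begin{proof}
Given any sequence $(y_{n})$ in $V(B)$, we construct paths $Y_{n}:[0,1]\rightarrow V(B)$ with $Y_{n}(0)=y_{n}$ and
\[
|Y_{n}(s)-Y_{n}(s')|\leq L_{n-1}|s-s'|.
\]
The constants $L_{n}$ will depend on neither $B$ nor the sequence.

Let $Y_{1}$ be constant and $L_{0}=0$. Given $Y_{n}$, put
\[
\gamma_{n}(s)=H_{n,s}(Y_{n}(s)).
\]
The modulus of continuity of $\gamma_{n}$ has a bound that depends only on $n$. So there is an $N_{n}$, depending only on $n$, such that the piecewise linear path $\bar{\gamma}_{n}$ that agrees with $\gamma_{n}$ at the multiples of $1/N_{n}$ satisfies
\begin{equation}\label{eq:PL}
|\bar{\gamma}_{n}(s)-\gamma_{n}(s)|\leq\eta_{n+1}/2.
\end{equation}
The coordinates of the derivative of $\bar{\gamma}_{n}$ have norm at most $L_{n}=2R_{n+1}N_{n}$. Take $c$ from Lemma~\ref{lem:cutoff} for $\nu_{n+1}$ and $L_{n}$. Let $Y_{n+1}$ be the solution of \eqref{eq:flow} that starts at $y_{n+1}$, with $v$ the derivative of $\bar{\gamma}_{n}$.

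Put $y_{n}'=Y_{n}(1)$. The equation for $Y_{n+1}$ is determined by $y_{1},\ldots,y_{n}$, and for these fixed, $y_{n+1}\mapsto y_{n+1}'$ is a bijection of $V(B)$. Therefore $(y_{n})\mapsto(y_{n}')$ is a bijection of $V(B)^{\N}$. It is natural, because $*$-homomorphisms commute with every step.

Suppose that $\nu_{n}(y_{n})\leq2$ or $\nu_{n}(y_{n}')\leq2$, and let $|t|\leq\eta_{n+1}/2$. We claim that
\begin{equation}\label{eq:same}
y_{n+1}=H_{n,0}(y_{n})+t\iff y_{n+1}'=H_{n,1}(y_{n}')+t,
\end{equation}
and that when these hold, $\nu_{n+1}\leq2$ at both $y_{n+1}$ and $y_{n+1}'$. Indeed $\nu_{n}\leq3$ all along $Y_{n}$, trivially if $n=1$ and by Lemma~\ref{lem:cutoff} otherwise. Admissibility puts $\gamma_{n}$ in $X^{R_{n+1}}$. By \eqref{eq:PL} we get $\nu_{n+1}\leq2$ along $\bar{\gamma}_{n}+t$. There $c=1$, so $\bar{\gamma}_{n}+t$ solves the same equation as $Y_{n+1}$. Two solutions agree at $s=0$ if and only if they agree at $s=1$, and this is the claim.

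If either sequence is a pseudo-orbit, the claim applies for all large $n$ with $t$ its error at step $n$. The other sequence then has the same errors for large $n$ and satisfies \textbf{O2}, so it is a pseudo-orbit too. The last statement follows from \eqref{eq:same} by induction, with $t=0$.
\end{proof}

\begin{thm}\label{thm:classify}
Two locally compact semiprojective relations $X$ and $X'$ are homotopy equivalent if and only if
\[
U_{X}*\F\cong U_{X'}*\F.
\]
\end{thm}

\begin{proof}
Scaling the free variables shows that $x\mapsto(x,0)$ and the projection $X\times V\rightarrow X$ are mutually inverse homotopy equivalences. So an isomorphism gives a homotopy equivalence.

For the converse, let $\alpha:X\rightarrow X'$ and $\beta:X'\rightarrow X$ be natural maps, and let $k$ and $k'$ be homotopies with
\[
k_{0}=\mathrm{id},\quad k_{1}=\beta\alpha,\quad k_{0}'=\mathrm{id},\quad k_{1}'=\alpha\beta.
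\]
We build systems for $X$ and $X'$ together, starting from $R_{1}=1$.

Given $R_{n}$, take $\nu_{n}$ and $r_{n}:V\rightarrow V^{T_{n}}$ from Lemma~\ref{lem:nbhd}. Extend $\alpha$ and $k$ from $X^{T_{n}}$ by Lemma~\ref{lem:extend}, and put
\[
f_{n}=\bar{\alpha}\circ r_{n},\qquad H_{n,s}=\bar{k}_{s}\circ r_{n}.
\]
Choose $R_{n}'\geq n$ to bound the values of $f_{n}$. If $n>1$, let it also exceed $R_{n-1}'$ and bound the values of $r_{n-1}'$ and of the $H_{n-1,s}'$. Apply the same two lemmas to $X'$ and $R_{n}'$ to get $\nu_{n}'$, $r_{n}'$ and
\[
g_{n}=\bar{\beta}\circ r_{n}',\qquad H_{n,s}'=\bar{k}_{s}'\circ r_{n}'.
\]
Then choose $R_{n+1}\geq R_{n}+1$ to bound the values of $g_{n}$, of $r_{n}$ and of the $H_{n,s}$.

This produces two systems, for which the $H_{s}$ and the $H_{s}'$ are admissible. Moreover:
\begin{align*}
&\text{on }\{\nu_{n}\leq3\},&&f_{n}\text{ maps into }(X')^{R_{n}'},&&H_{n,0}=r_{n},&&H_{n,1}=g_{n}f_{n};\\
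&\text{on }\{\nu_{n}'\leq3\},&&g_{n}\text{ maps into }X^{R_{n+1}},&&H_{n,0}'=r_{n}',&&H_{n,1}'=f_{n+1}g_{n}.
\end{align*}
Fix a scale that is fine for both systems and for $(f_{n})$ and $(g_{n})$. Lemma~\ref{lem:limit} and Proposition~\ref{prop:homotopy} give
\begin{equation}\label{eq:two}
X\times S\cong O_{H_{1}},\qquad X'\times S\cong O_{H_{1}'}.
\end{equation}

Let $W(B)$ be the set of sequences $y_{1},z_{1},y_{2},z_{2},\ldots$ in $V(B)$ for which
\[
\left(|z_{n}-f_{n}(y_{n})|\right)\quad\text{and}\quad\left(|y_{n+1}-g_{n}(z_{n})|\right)
\]
are rapid, and for which $\nu_{n}(y_{n})\leq2$ and $\nu_{n}'(z_{n})\leq2$ for large $n$.

Suppose only that the first of these two sequences is rapid and that $\nu_{n}(y_{n})\leq2$ for large $n$. Then $\nu_{n}'(z_{n})\leq2$ for large $n$, by the margin condition. By Lemma~\ref{lem:rapid}, the sequence $(|g_{n}(z_{n})-g_{n}f_{n}(y_{n})|)$ is rapid. Hence the second sequence is rapid if and only if $(y_{n})\in O_{H_{1}}$. This shows that
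\[
(y,z)\mapsto\big(y,\ (z_{n}-f_{n}(y_{n}))_{n}\big)
\]
is a natural bijection $W\rightarrow O_{H_{1}}\times S$. With the roles exchanged, the same argument shows that
\[
(y,z)\mapsto\big(z,\ (y_{1},\,y_{2}-g_{1}(z_{1}),\,y_{3}-g_{2}(z_{2}),\ldots)\big)
\]
is a natural bijection $W\rightarrow O_{H_{1}'}\times S$. By \eqref{eq:two},
\[
X\times S\times S\cong W\cong X'\times S\times S.
\]
Corollary~\ref{cor:absorb} gives $V\cong S\times S\times V$. Therefore $X\times V\cong X'\times V$, and Lemma~\ref{lem:yoneda} finishes the proof.
\end{proof}

\begin{cor}\label{cor:corner}
Let $A$ and $A'$ be separable semiprojective $C^{*}$-algebras. A $*$-homomorphism $A'\rightarrow A$ is a homotopy equivalence if and only if it equals a composition
\[
A'\longrightarrow A'*\F\overset{\cong}{\longrightarrow}A*\F\longrightarrow A,
\]
where the first map is the inclusion and the last sends the free generators to zero.
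\end{cor}

\begin{proof}
Such a composition is a homotopy equivalence. Conversely, present $A$ and $A'$ by sequences of contractions, and let $\alpha:X\rightarrow X'$ be induced by the given equivalence. We follow $(x,0)$ through the last proof, using $X=X^{R_{1}}$.

The bijection $V\cong S\times S\times V$ sends $0$ to $0$, by naturality for $\{0\}\rightarrow B$. Lemma~\ref{lem:limit} sends $(x,0)$ to the constant sequence $x$, an exact orbit of $H_{0}$. Proposition~\ref{prop:homotopy} turns this into the exact orbit $(y_{n})$ of $H_{1}$ with $y_{1}=x$. Passing through $W$ gives $z_{n}=f_{n}(y_{n})$, the exact orbit of $H_{1}'$ with $z_{1}=\alpha(x)$. By the same proposition, this corresponds to the constant sequence $\alpha(x)$. So the image of $(x,0)$ in $X'\times V$ has first component $\alpha(x)$.
\end{proof}

Taking $X'=0$ in Theorem~\ref{thm:classify} and comparing with Theorem~\ref{thm:free}, we get the following. For $C^{*}$-algebras it was conjectured by Loring and proved by Thiel \cite{Th}.

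\begin{cor}
A locally compact relation is liftable if and only if it is semiprojective and contractible.
\end{cor}

\section{Matrices and Other Examples}

We close with some special cases, and with two examples that mark the limits of the theorems.

\begin{example}
The relations displayed in the introduction all become free when free variables are adjoined. So do the relation $\|x\|\leq1$ and the relation $-1\leq h,k\leq1$. Thus the two algebras in the question of Courtney and Sherman \cite{CS} are isomorphic after this stabilization. More generally, no invariant that is unchanged by free products with $\F$ can separate two separable projective $C^{*}$-algebras.
\end{example}

\begin{example}
Let $G$ be a finite connected graph with a base point $*$. Then $C_{0}(G\setminus\{*\})$ is semiprojective (see \cite{ST}). By Theorem~\ref{thm:classify}, the first Betti number of $G$ is a complete isomorphism invariant for the algebras $C_{0}(G\setminus\{*\})*\F$.
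\end{example}

\begin{example}
Suppose $X$ is locally compact and $\alpha\in X(\mathbf{M}_{n}(\C))$. Following \cite[\S7]{Lo}, let $X_{\alpha}$ be the relation on the entries of a sequence $y$ in $\mathbf{M}_{n}(B)$ that says
\[
\alpha+y\in X\big(\mathbf{M}_{n}(\widetilde{B})\big).
\]
Suppose $X$ is liftable and $\Psi:X\times V\rightarrow V$ is a natural bijection. Compare fibers over $\mathbf{M}_{n}(\widetilde{B})\rightarrow\mathbf{M}_{n}(\C)$. We find that
\[
(y,t)\mapsto\Psi(\alpha+y,t)-\Psi(\alpha,0),\qquad t\in V(\mathbf{M}_{n}(B)),
\]
is a natural bijection onto $V(\mathbf{M}_{n}(B))\cong V(B)$. So one change of variables for $X$ frees all the relations $X_{\alpha}$ at once. In particular they are liftable, which for projective $C^{*}$-algebras is the last theorem of \cite{Lo}.
\end{example}

\begin{example}
Finitely many free variables do not suffice. The space of morphisms from $C_{0}(0,1]*\F\langle x_{1},\ldots,x_{k}\rangle$ to $\C$, with pointwise convergence, is $[0,1]\times\C^{k}$. By invariance of domain this space is not homogeneous. For a free pro-$C^{*}$-algebra the corresponding space is homogeneous, under translations.
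\end{example}

\begin{example}
Semiprojectivity cannot be dropped from Theorem~\ref{thm:classify}. The relation
\[
\|x\|\leq1,\qquad x^{*}x=xx^{*}
\]
is contractible. It is not liftable, as the image of the unilateral shift in the Calkin algebra shows. By Theorem~\ref{thm:free} it does not become free when free variables are adjoined.
\end{example}

\end{document}
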